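\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bosons and Antibosons of Opposite Intrinsic Parity:
Wedge-Local Construct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bargmann-Wightman-Wigner-type theory of the $(1,0)\oplus(0,1)$ field, in
which a boson and its antiboson have opposite intrinsic parities, is nonlocal.
We determine exactly when a theory of this type can obey Einstein causality for
wedge-shaped regions. For finitely many boson multiplets of one mass, with
spins $j$ and parities $\eta$, the necessary and sufficient condition is
$\sum\eta(-1)^j=0$. A single spin always violates it, and one additional
spinless boson-antiboson pair restores it. We construct the causal theories
explicitly, with $C$, $P$ and $T$. The wedges cannot be narrowed to spacelike
cones unless the parity reversal is a mere relabelling.
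\end{abstract}

\maketitle

A quantum field theory is said to be of Bargmann-Wightman-Wigner (BWW) type
when its bosons and antibosons carry opposite intrinsic parities
\cite{EW,AJG}. Ahluwalia, Johnson and Goldman \cite{AJG} gave an example in the
$(1,0)\oplus(0,1)$ representation space and found it to be nonlocal. The
obstruction is a general one. Locality fixes the relative parity for fields
with finitely many components \cite{SW,LW}, and the standard relation reappears
in recent work on Wigner multiplets \cite{WM}. The particle-antiparticle
symmetry of Buchholz and Epstein \cite{BE} and of Mund \cite{JM} extends it to
charges localised in spacelike cones. Local counterexamples to the $CPT$ and
Bisognano-Wichmann theorems exist, but the massive ones of Refs.~\cite{OT,VM}
have infinitely many spins at one mass. To our knowledge, no BWW-type theory
with finitely many particles has been shown to obey an exact form of Einstein
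causality. Here we construct such theories and find all the particle contents
for which they exist. The form of causality is wedge locality, which is weaker
than microcausality but suffices for two-particle scattering theory \cite{BBS}.
The simplest example consists of the spin-one pair of Ref.~\cite{AJG} together
with one spinless pair. In it every boson has parity $+1$ and every antiboson
has parity $-1$.

We first describe the representation space. Let $\mathcal L$ be the
orthochronous Lorentz group, which contains the space inversion $I$, and let
$p_0=(m,\vec 0\,)$ with $m>0$. The states of a particle at rest form a
separable Hilbert space $E$ carrying a unitary representation $\rho$ of $O(3)$.
This is a finite or infinite sum of multiplets $j^\eta$, with integer spin $j$
and intrinsic parity $\rho(I)=\eta=\pm1$. We use a basis in which $\rho$ is
real. The one-particle space $\mathcal H(E)$ consists of the functions
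$\psi:\mathcal L\to E$ with
\begin{equation}
\psi(\Lambda R)=\rho(R)^{-1}\psi(\Lambda),\qquad
[U(y,\Lambda')\psi](\Lambda)=e^{ip\cdot y}\,\psi(\Lambda'^{-1}\Lambda),
\label{rep}
\end{equation}
where $R\in O(3)$ and $p=\Lambda p_0$. They are square integrable with respect
to $d\mu(p)=d^3p/[(2\pi)^3\,2p^0]$. Scalar products are antilinear in their
first argument. We write $(E_+,\rho_+)$ for the bosons and $(E_-,\rho_-)$ for
the antibosons. The BWW case is
\begin{equation}
E_-=E_+,\qquad \rho_-(R)=(\det R)\,\rho_+(R).
\label{bww}
\end{equation}

A wedge is a Poincar\'e transform of $W_0=\{x: x^3>|x^0|\}$. The spacelike
complement of $W_0$ is the wedge $W_0'=-W_0$. By a \emph{wedge-local theory
with content} $(E_+,E_-)$ we mean the following.
\begin{enumerate}
\item[(i)] There is a positive-energy unitary representation $U$ of the
orthochronous Poincar\'e group, with an invariant vacuum $\Omega$. An
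integer-valued charge $Q$ commutes with $U$ and annihilates $\Omega$. The states
of mass $m$ and charge $\pm1$ form the spaces $\mathcal H(E_\pm)$.
\item[(ii)] To each wedge belongs a von Neumann algebra $\mathcal A(W)$, which
increases with $W$, is invariant under $e^{i\alpha Q}$, and has $\Omega$ as a
cyclic vector. Moreover $U(g)\mathcal A(W)U(g)^{-1}=\mathcal A(gW)$ for all
orthochronous Poincar\'e transformations $g$, including $I$.
\item[(iii)] The algebras of spacelike separated wedges commute.
\end{enumerate}
No wave equation is assumed, and the theory may interact.

Let $B(\theta)$ be the boost along $x^3$, $Z(\varphi)$ the rotation about $x^3$,
and $r_2$, $r_3$ the reflections of $x^2$, $x^3$. We need the groups
\begin{equation}
D=\{1,r_2,r_3,r_2r_3\},\qquad H=O(2)\times\{1,r_3\},\qquad
N=\{B(t)h:\ t\in\mathbb R,\ h\in H\},
\end{equation}
where $O(2)$ acts on $(x^1,x^2)$. Each element of $N$ either preserves $W_0$ or
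exchanges it with $W_0'$. Parametrise the mass shell by
\begin{equation}
p=(m_q\cosh\theta,\ q,\ m_q\sinh\theta),\qquad
q=|q|(\cos\varphi,\sin\varphi),\qquad m_q=\sqrt{m^2+q^2},
\end{equation}
so that $d\mu$ is a constant multiple of $d\theta\,d^2q$. Let $K(q)$ be the pure
boost that takes $p_0$ to $(m_q,q,0)$. For $q\ne0$ we refer polarisations to the
frame
\begin{equation}
L(p)=B(\theta)\,K(q)\,Z(\varphi),
\end{equation}
and abbreviate $\psi(L(p))$ to $\psi(p)$. Let $\delta:N\to D$ be the
homomorphism with $\delta(B)=\delta(Z)=1$, $\delta(r_2)=r_2$ and
$\delta(r_3)=r_3$. One checks on these generators that
$n^{-1}L(p)=L(n^{-1}p)\,\delta(n)$. Equation~(\ref{rep}) then gives
\begin{equation}
[U(y,n)\psi](p)=e^{ip\cdot y}\,\rho(\delta(n))\,\psi(n^{-1}p),\qquad n\in N.
\label{key}
\end{equation}
Thus the symmetries of a pair of opposite wedges detect spin and parity only
through the four-element group $D$.\footnote{Restriction to the stabiliser of a
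wedge is the starting point of Morinelli's work \cite{VM}; see also
Ref.~\cite{MN}. The idea of changing a Poincar\'e representation while keeping a
subgroup fixed appears in Ref.~\cite{MR}. Families of fields labelled by the
orientation of a wedge were used by Grosse and Lechner \cite{GL}.}

For $a,b=\pm1$, let $d_{ab}(E)\in\{0,1,\dots,\infty\}$ be the dimension of the
subspace on which $\rho(r_2)=a$ and $\rho(r_3)=b$. On a multiplet $j^\eta$, a
rotation through $\pi$ has trace $(-1)^j$ and a reflection has trace
$\eta(-1)^j$. Hence
\begin{equation}
d_{ab}(j^\eta)=\tfrac14\left[\,2j+1+(-1)^j\big(ab+\eta(a+b)\big)\right].
\label{dab}
\end{equation}
In particular $d_{++}-d_{--}=\eta(-1)^j$, while $d_{+-}=d_{-+}$ is nonzero for
$j\ge1$. Our main result is the following.

\emph{A wedge-local theory with content $(E_+,E_-)$ exists if and only if}
\begin{equation}
d_{ab}(E_+)=d_{ab}(E_-)\qquad\text{for all } a,b=\pm1.
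\label{crit}
\end{equation}
\emph{In the BWW case this reads $d_{++}(E_+)=d_{--}(E_+)$. For finitely many
boson multiplets it becomes}
\begin{equation}
\nu\equiv\sum_{j^\eta\ \mathrm{in}\ E_+}\eta\,(-1)^j=0.
\label{nu}
\end{equation}
\emph{Whenever the BWW condition holds, the theory can be chosen invariant under
$C$, $P$ and $T$, with $\{C,P\}=0$ on one-particle states.}

The BWW form of the condition follows from
$d_{ab}(E_-)=d_{-a,-b}(E_+)$ and Eq.~(\ref{dab}). It has three immediate
consequences. First, a single boson-antiboson pair of any integer spin has
$\nu=\pm1$. No choice of fields or interactions can therefore make the particle
content of Ref.~\cite{AJG} wedge-local. For spin one even infinitely many copies
do not help, since $d_{++}(1^+)=0$. Second, any finite BWW content becomes
admissible when $|\nu|$ spinless pairs of suitable parity are
added.\footnote{If each $j^\eta$ occurs in $E_+$ as often as $j^{-\eta}$, then
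$\rho_-$ is equivalent to $\rho_+$ and the parity reversal is only a
relabelling. This happens when one spinless pair is completed by another. It
does not happen when a pair with $j\ge1$ is completed by a spinless pair.}
Third, for finitely many multiplets, all bosons can have parity $+1$ and all
antibosons parity $-1$ exactly when the even and the odd spins are equal in
number.

We now assume Eq.~(\ref{crit}) and construct the field operator. Choose the real
basis of each multiplet to consist of joint eigenvectors of $r_2$ and $r_3$.
Matching the basis vectors with equal eigenvalues gives a real orthogonal map
$\tau:E_-\to E_+$ with
\begin{equation}
\tau\,\rho_-(r)=\rho_+(r)\,\tau,\qquad r\in D.
\label{tau}
\end{equation}
On the Bose Fock space over $\mathcal H(E_+)\oplus\mathcal H(E_-)$, let $a(p)$
and $b(p)$ be the columns of annihilation operators in the frame $L(p)$,
normalised with respect to $d\mu$. The field is
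\begin{equation}
\Phi(x)=\int d\mu(p)\,\Big[a(p)\,e^{-ip\cdot x}
+\tau\,b^\dagger(p)\,e^{ip\cdot x}\Big],
\label{field}
\end{equation}
where a dagger on a column acts on each entry. By Eqs.~(\ref{key}) and
(\ref{tau}),
\begin{equation}
U(y,n)\,\Phi(x)\,U(y,n)^{-1}=\rho_+(\delta(n))\,\Phi(nx+y),\qquad n\in N.
\label{cov}
\end{equation}

In the BWW case we take $\tau$ to be a permutation with $\tau^2=1$. It exchanges
the $(+,+)$ basis vectors of $E_+$ with the $(-,-)$ ones. Within each multiplet,
it also exchanges the $(+,-)$ basis vectors with the $(-,+)$ ones. As an example
take $E_+=0^+\oplus1^+$. Label the scalar by $0$ and the Cartesian components of
the axial vector by $1,2,3$. The eigenvalues of $(r_2,r_3)$ are then $(+,+)$,
$(-,-)$, $(+,-)$ and $(-,+)$, in this order, and
\begin{equation}
\Phi(x)=\int d\mu(p)\left[
\begin{pmatrix}a_0(p)\\ a_1(p)\\ a_2(p)\\ a_3(p)\end{pmatrix}e^{-ip\cdot x}
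+\begin{pmatrix}b_1^\dagger(p)\\ b_0^\dagger(p)\\ b_3^\dagger(p)\\
b_2^\dagger(p)\end{pmatrix}e^{ip\cdot x}\right].
\label{ex}
\end{equation}
The spin-one states here are those described by the $u$- and $v$-spinors of
Ref.~\cite{AJG}. The new feature is that the spinless boson shares a field
component with one polarisation of the spin-one antiboson, and conversely.

We turn to the discrete symmetries in the BWW case. Parity is $P=U(I)$. By
Eqs.~(\ref{rep}) and (\ref{bww}), it acts at rest as $\eta$ on a boson multiplet
and as $-\eta$ on the corresponding antiboson multiplet. Since $I=Z(\pi)\,r_3$
belongs to $N$,
\begin{equation}
P\,\Phi(t,\vec x\,)\,P^{-1}=\rho_+(r_3)\,\Phi(t,-\vec x\,).
\label{P}
\end{equation}

Charge conjugation is the second quantisation of the map
$\psi(\Lambda)\mapsto(\det\Lambda)\,\psi(\Lambda)$, which exchanges
$\mathcal H(E_+)$ and $\mathcal H(E_-)$. It commutes with the proper Poincar\'e
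transformations, and it anticommutes with $P$ on one-particle states. As
$\det L(p)=1$, it interchanges $a(p)$ and $b(p)$. Using $\tau^2=1$ we obtain
\begin{equation}
C\,\Phi(x)\,C^{-1}=\tau\,\Phi^\dagger(x).
\label{C}
\end{equation}

For time reversal, let $V$ be the antiunitary operator induced by complex
conjugation of the wave functions. It is well defined because $\rho_\pm$ are
real. It satisfies $VU(y,\Lambda)V=U(-y,\Lambda)$ and, since $\tau$ is real,
$V\Phi(x)V=\Phi(-x)$. The operator $T=PV$ therefore preserves the charge and
gives
\begin{equation}
T\,\Phi(t,\vec x\,)\,T^{-1}=\rho_+(r_3)\,\Phi(-t,\vec x\,).
\label{T}
\end{equation}

It remains to establish causality, which we do for any content obeying
Eq.~(\ref{crit}). Because $\tau$ is orthogonal, $\Phi$ has the commutators of a
set of ordinary charged scalar fields:
\begin{equation}
[\Phi_i(x),\Phi_k(y)]=0,\qquad
[\Phi_i(x),\Phi_k^\dagger(y)]=\delta_{ik}\int d\mu(p)
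\left(e^{-ip\cdot(x-y)}-e^{ip\cdot(x-y)}\right).
\label{comm}
\end{equation}
The last expression vanishes for spacelike $x-y$. Put
$\Phi(f)=\sum_i\int d^4x\,\overline{f_i(x)}\,\Phi_i(x)$, for test functions with
finitely many components. Let $\mathcal A(W_0)$ be generated by the Weyl
operators $\exp\{i[\Phi(f)+\Phi(f)^\dagger]\}$ with $f$ supported in $W_0$, and
define
\begin{equation}
\mathcal A(gW_0)=U(g)\,\mathcal A(W_0)\,U(g)^{-1}.
\label{net}
\end{equation}
If $gW_0\subset W_0$, then $g=(y,n)$ with $n\in N$, and Eq.~(\ref{cov}) shows
that $U(g)$ maps $\mathcal A(W_0)$ into itself. Definition~(\ref{net}) is
therefore consistent, covariant and increasing with the wedge. The algebra is
invariant under $e^{i\alpha Q}$, and the vacuum is cyclic by the Reeh-Schlieder
theorem for free scalar fields \cite{StW}. Equation~(\ref{cov}) with $n=r_3$
shows that $\mathcal A(W_0')$ is generated by the same field $\Phi$, smeared in
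$W_0'$. By Eq.~(\ref{comm}) it commutes with $\mathcal A(W_0)$. Any two spacelike
separated wedges lie in a Poincar\'e image of this pair, so (iii) holds. This
proves that Eq.~(\ref{crit}) is sufficient.

In the BWW case, Eqs.~(\ref{P})--(\ref{T}) show in addition that $C$ preserves
every $\mathcal A(W)$, and that $P$ and $T$ map it to the algebra of the
reflected wedge. There is no conflict with Refs.~\cite{SW,LW}. The field $\Phi$
is local, and so is each Lorentz transform $U(\Lambda)\Phi\,U(\Lambda)^{-1}$, but
for $\Lambda\notin N$ the two need not be local relative to each other. They
then belong to wedges that are never spacelike separated.

The construct also admits a nontrivial $S$-matrix, through the warped
convolution of Refs.~\cite{GL,BS,BLS}. Let $\Theta p=\kappa\,(p^3,0,0,p^0)$ with
$\kappa>0$, and let $d\Pi(p)$ be the spectral measure of the four-momentum. For
an operator $A$ that is smooth under translations, put
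\begin{equation}
A_\Theta=\int U(\Theta p)\,A\,U(\Theta p)^{-1}\,d\Pi(p).
\end{equation}
It is shown in Refs.~\cite{BS,BLS} that $A_\Theta$ is bounded, that
$(A_\Theta)^\dagger=(A^\dagger)_\Theta$ and $A_\Theta\Omega=A\Omega$, and that
$[A_\Theta,A'_{-\Theta}]=0$ for smooth $A\in\mathcal A(W_0)$ and
$A'\in\mathcal A(W_0')$. Conjugation of $A_\Theta$ by $U(y,n)$ or $V$ conjugates
$A$, and changes the sign of $\Theta$ precisely when the two wedges are
exchanged. Conjugation by $C$ or $e^{i\alpha Q}$ leaves $\Theta$ alone. Replacing
$\mathcal A(W_0)$ by the algebra generated by the $A_\Theta$ thus gives another
wedge-local theory, with the same content and the same $C$, $P$ and $T$. Relative
to $W_0$ our particles behave as scalars, so the two-particle $S$-matrix is the
phase $\exp(2i|p\cdot\Theta p'|)$ found in Ref.~\cite{BS}. As noted there, this
phase depends on the orientation of the wedge and is not Lorentz invariant.

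We now prove that Eq.~(\ref{crit}) is necessary in every wedge-local theory. The
plan is to produce one Hermitian form whose signature can be computed either
from the bosons or from the antibosons.

By (ii) and (iii), $\Omega$ is cyclic and separating for $\mathcal A(W_0)$. Let
$S=J\Delta^{1/2}$ be the Tomita operator, that is, the closure of
$A\Omega\mapsto A^\dagger\Omega$. Under our assumptions Borchers' theorem
\cite{HB} states that
\begin{equation}
\Delta^{it}U(y)\Delta^{-it}=U(B(-2\pi t)y),\qquad
JU(y)J=U(-y^0,y^1,y^2,-y^3).
\end{equation}
As in Ref.~\cite{JM}, it follows that $S$ commutes with the projection $\Pi_m$
onto mass $m$. For an operator $A$ of charge $+1$, write
$\psi_A=\Pi_mA\Omega\in\mathcal H(E_+)$ and
$\chi_A=\Pi_mA^\dagger\Omega\in\mathcal H(E_-)$. For $A'\in\mathcal A(W_0')$,
locality gives $\langle\Psi,A'\Omega\rangle=\langle A'^\dagger\Omega,S\Psi\rangle$
when $\Psi\in\mathcal A(W_0)\Omega$, and hence on the whole domain of $S$. Taking
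$\Psi=\psi_A$ we find
\begin{equation}
\langle\psi_A,\psi_{A'}\rangle=\langle\chi_{A'},\chi_A\rangle
\label{loc}
\end{equation}
for all $A\in\mathcal A(W_0)$ and $A'\in\mathcal A(W_0')$ of charge $+1$.

For this part of the argument we omit the rotation from the frame and write
$\psi(\theta,q)=\psi(B(\theta)K(q))$. We call $\psi(\cdot,q)$ the slice of $\psi$
at $q$. Take $A_1,A_2\in\mathcal A(W_0)$ of charge $+1$, with wave functions
$\psi_1,\chi_1$ and $\psi_2,\chi_2$. Let $h\in H$ exchange the two wedges. In
Eq.~(\ref{loc}) put $A=A_1$ and $A'=U(g)A_2U(g)^{-1}$, where
\begin{equation}
g=(y,B(t)h),\qquad y=(-s\sinh\beta,\ y_\perp,\ -s\cosh\beta),\qquad s\ge0.
\end{equation}
Then $gW_0\subset W_0'$ and
$p\cdot y=s\,m_q\sinh(\theta-\beta)-q\cdot y_\perp$. The integrable functions
that appear on the two sides are
\begin{align}
F(\theta,q)&=\big\langle\psi_1(\theta,q),\,
\rho_+(h)\,\psi_2(t-\theta,h^{-1}q)\big\rangle,\\
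G(\theta,q)&=\big\langle\rho_-(h)\,\chi_2(t-\theta,-h^{-1}q),\,
\chi_1(\theta,-q)\big\rangle,
\end{align}
where we have replaced $q$ by $-q$ on the right. Since $y_\perp$ is arbitrary,
uniqueness of the Fourier transform gives, for almost every $q$,
\begin{equation}
\int d\theta\,F(\theta,q)\,e^{is\,m_q\sinh(\theta-\beta)}
=\int d\theta\,G(\theta,q)\,e^{-is\,m_q\sinh(\theta-\beta)}.
\label{slice}
\end{equation}

We need this identity at a point with $hq=q$. Averaging over $e^{i\alpha Q}$ and
over $Z(\varphi)$ keeps an operator in $\mathcal A(W_0)$. By cyclicity there is
therefore a sequence $A_n\in\mathcal A(W_0)$, each of charge $+1$ and of definite
angular momentum about $x^3$, such that the $\psi_n$ are total in
$\mathcal H(E_+)$ and the $\chi_n$ are total in $\mathcal H(E_-)$. Their slices
are then total in $L^2(\mathbb R;E_\pm)$ for almost every $q$. For angular
momentum $\ell$ we have
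$\psi(\theta,Z(\varphi)q)=e^{i\ell\varphi}\rho_+(Z(\varphi))\,\psi(\theta,q)$,
and likewise for $\chi$. The slices thus vary continuously, in the $L^2$ norm,
around each circle $|q|=k$, and are total at all points of a circle if they are
total at one. After discarding a null set of $k$, we may fix a point $q=(k,0)$
with the following two properties. The slices at $\pm q$ are total.
Equation~(\ref{slice}) holds at $q$ for every pair from the sequence, for
$h=r_3$ and $h=r_2r_3$, and for all rational $s,\beta,t$. By continuity it then
holds for all $s\ge0$, $\beta$ and $t$. Both choices of $h$ fix $q$. From now on
we suppress $q$ in $\psi_n$ and $-q$ in $\chi_n$.

Multiply Eq.~(\ref{slice}) by $m_qe^{-s\,m_q}$ and integrate over $s$. This gives
\begin{equation}
\int d\theta\,F(\theta)\,w(\theta-\beta)=\int d\theta\,G(\theta)\,w(\beta-\theta),
\qquad w(\theta)=\frac1{1-i\sinh\theta}.
\label{conv}
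\end{equation}
The function $w$ is analytic on the strip $0\le\mathrm{Im}\,\theta\le\pi$, decays
exponentially along it, and obeys $w(\theta+i\pi)=w(-\theta)$. With
$\hat w(\lambda)=\int d\theta\,e^{i\lambda\theta}w(\theta)$, a shift of contour
yields $\hat w(\lambda)=e^{-\pi\lambda}\hat w(-\lambda)$. The Fourier transform
of Eq.~(\ref{conv}) is
$\hat F(\lambda)\hat w(-\lambda)=\hat G(\lambda)\hat w(\lambda)$. Since $\hat w$
is real-analytic and not identically zero, while $\hat F$ and $\hat G$ are
continuous,
\begin{equation}
\hat G(\lambda)=e^{\pi\lambda}\hat F(\lambda)\qquad\text{for all }\lambda,\,t.
\label{cross}
\end{equation}
Now expand
\begin{equation}
\psi_n(\theta)=\int\frac{d\sigma}{\sqrt{2\pi}}\,\tilde\psi_n(\sigma)\,
e^{i\sigma\theta},\qquad
\chi_n(\theta)=\int\frac{d\sigma}{\sqrt{2\pi}}\,\tilde\chi_n(\sigma)\,
e^{-i\sigma\theta}.
\end{equation}
For the pair $(A_n,A_{n'})$, Plancherel's theorem gives
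\begin{align}
\hat F(\lambda)&=\int d\sigma'\,e^{i\sigma't}\,
\big\langle\tilde\psi_n(\lambda-\sigma'),\,\rho_+(h)\,
\tilde\psi_{n'}(\sigma')\big\rangle,\\
\hat G(\lambda)&=\int d\sigma'\,e^{i\sigma't}\,
\big\langle\rho_-(h)\,\tilde\chi_{n'}(\sigma'),\,
\tilde\chi_n(\lambda-\sigma')\big\rangle.
\end{align}
As $t$ is arbitrary, Eq.~(\ref{cross}) implies, for almost all
$(\sigma,\sigma')$,
\begin{equation}
e^{\pi(\sigma+\sigma')}\big\langle\tilde\psi_n(\sigma),\,\rho_+(h)\,
\tilde\psi_{n'}(\sigma')\big\rangle
=\big\langle\rho_-(h)\,\tilde\chi_{n'}(\sigma'),\,\tilde\chi_n(\sigma)\big\rangle.
\label{kernel}
\end{equation}

For a finite collection $c=(c_n)$ of continuous functions of compact support,
define
\begin{equation}
\xi(c)=\sum_n\int d\sigma\,c_n(\sigma)\,e^{\pi\sigma}\,\tilde\psi_n(\sigma),
\qquad
\zeta(c)=\sum_n\int d\sigma\,\overline{c_n(\sigma)}\,\tilde\chi_n(\sigma).
\end{equation}
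The map $\xi$ is linear with values in $E_+$, and $\zeta$ is antilinear with
values in $E_-$. Both have dense range, because a vector orthogonal to the range
would be orthogonal to almost all values of all the slices. Integrating
Eq.~(\ref{kernel}) against $\overline{c_n(\sigma)}\,c_{n'}(\sigma')$ and summing,
we obtain
\begin{equation}
\langle\xi(c),\,\rho_+(h)\,\xi(c)\rangle=\langle\rho_-(h)\,\zeta(c),\,\zeta(c)\rangle.
\label{form}
\end{equation}
Put $Y_\pm=\tfrac12\,b\,[\rho_\pm(r_3)+a\,\rho_\pm(r_2r_3)]$. These operators are
self-adjoint, with eigenvalues among $0,\pm1$, and the eigenvalue $+1$ has
multiplicity $d_{ab}(E_\pm)$. By Eq.~(\ref{form}),
$\langle\xi,Y_+\xi\rangle=\langle\zeta,Y_-\zeta\rangle$.

Consider the supremum of the dimensions of the spaces of $c$ on which this form
is positive definite. It is at most $d_{ab}(E_+)$, since on such a space the
projection of $\xi(c)$ onto the $+1$ eigenspace of $Y_+$ is injective. It is at
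least $d_{ab}(E_+)$, since any finite orthonormal set in that eigenspace can be
approximated by vectors $\xi(c)$, and a matrix close to the identity is positive
definite. The same reasoning applied to $\zeta$ shows that the supremum equals
$d_{ab}(E_-)$. Equation~(\ref{crit}) follows, and the proof of the main result is
complete.

The same argument shows why wedges are needed. Let $\mathcal M$ be the
intersection of the algebras $\mathcal A(gW_0)$, with $g$ running over some
neighbourhood of the identity in the Poincar\'e group, and suppose that $\Omega$
is cyclic for $\mathcal M$. This holds if the theory has algebras for bounded
regions or for spacelike cones with the Reeh-Schlieder property, because a
suitable such region lies in all of these wedges.

Take $A\in\mathcal M$ of charge $+1$. Average it first over small Lorentz
transformations and then over small translations, with smooth real weights of
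compact support. The result still lies in $\mathcal A(W_0)$. The first average
convolves the square-integrable functions $\psi_A$ and $\chi_A$ on $\mathcal L$
with the weight, which makes them bounded and continuous. The second multiplies
them by a rapidly decreasing function of $p$. The slices are then continuous in
$q$ in the $L^2$ norm. So Eq.~(\ref{slice}) holds at $q=0$, a point fixed by
\emph{every} $h\in r_3\,O(2)$, and Eq.~(\ref{form}) follows for all these $h$.

The maps $\xi$ and $\zeta$, formed from the averaged operators, again have dense
range. Indeed, a vector $e$ orthogonal to the range of $\xi$ is orthogonal to the
value at $\Lambda=1$ of every averaged wave function. Varying the weights shows
that $\langle e,\psi_A(\Lambda)\rangle=0$ almost everywhere in a fixed
neighbourhood of $\Lambda=1$, for all $A$. The $\psi_A$ are dense in
$\mathcal H(E_+)$, so $e=0$. The argument for $\zeta$ is identical.

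We may now take $Y_\pm$ to be $b\,\rho_\pm(r_3)$ times the projection onto any
isotypic component of $O(2)$. That projection is an average over $O(2)$ with a
real weight, so Eq.~(\ref{form}) applies. The signature argument shows that
$\rho_+$ and $\rho_-$ are equivalent on all of $H$, which contains $I$. Let
$n_\pm(j,\eta)$ be the multiplicity of $j^\eta$ in $E_\pm$. Counting the states
with $|J_3|=\ell$ and parity $\eta$ gives
\begin{equation}
\sum_{j\ge\ell}n_+(j,\eta)=\sum_{j\ge\ell}n_-(j,\eta),\qquad
\ell=0,1,2,\dots,\quad\eta=\pm1.
\label{cone}
\end{equation}
For finitely many multiplets this forces $n_+=n_-$, which is in essence the
result of Refs.~\cite{BE,JM}. But Eq.~(\ref{cone}) needs neither finite
degeneracy nor an isolated mass. Setting $\ell=0$, we see that no theory with
charges localised in spacelike cones can have all its bosons of mass $m$ even
under $P$ and all its antibosons odd, even with infinitely many spins.

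We should also verify that the opposite parities of our construct are not an
artefact of conventions.\footnote{The relation $\{C,P\}=0$ on one-particle states
would not settle this by itself. An ordinary charged scalar field acquires that
relation when $P$ is replaced by $e^{i\pi Q/2}P$. The quantity to be examined is
the product of the boson and antiboson parities.} Consider the BWW field
(\ref{field}) with finitely many multiplets. Let $P'$ be any other unitary parity
operator, by which we mean that it acts like $P$ on the vacuum, the charge, the
proper Poincar\'e group and the family of wedge algebras. Then $X=P'P^{-1}$ acts
on $\mathcal H(E_\pm)$ through constant matrices $X_\pm$ that commute with
rotations. Since $X$ preserves $\mathcal A(W_0)$ and $\Omega$, it commutes with
$S$. For $f$ supported in $W_0$, the operator $S$ maps $\Phi(f)^\dagger\Omega$ to
$\Phi(f)\Omega$. In terms of wave functions,
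\begin{equation}
S:\ \int d^4x\,f(x)\,e^{ip\cdot x}\ \longmapsto\
\tau\int d^4x\,\overline{f(x)}\,e^{ip\cdot x}.
\end{equation}
Hence $X_-\tau=\tau\,\overline{X_+}$, with the bar denoting complex conjugation
of the entries. Suppose that a spin $j\ge1$ occurs once in $E_+$. On that
multiplet $X_\pm$ are phases $x_\pm$. The diagonal block of $\tau$ on it is
nonzero, because $d_{+-}(j^\eta)>0$. Therefore $x_-=\overline{x_+}$, and the
product of the boson and antiboson parities is $-1$ for $P'$ as well.

For half-integer $j$ the analogous anomaly is a fermion and an antifermion of the
\emph{same} parity, and here no companion is needed. In the double cover of
$\mathcal L$ with $P^2=1$, the lifts of $r_2$ and $r_3$ anticommute and generate
the quaternion group. This group has just one irreducible representation in which
a rotation through $2\pi$ equals $-1$. The multiplets $j^+$ and $j^-$ are
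therefore equivalent under it. An intertwiner, applied in the frame $L(p)$, gives
a unitary map between the two antiparticle spaces that commutes with the
translations and with the lift of $N$. Its second quantisation carries Weinberg's
local $(j,0)\oplus(0,j)$ Fermi field \cite{SW} to a Fock space in which the two
parities are equal. The transported field anticommutes at spacelike separation
and is covariant under the translations and the lift of $N$. Definition
(\ref{net}) then yields a wedge-local theory, with graded commutators in (iii).

In summary, wedge locality requires bosons and antibosons to agree only as
representations of the group generated by two orthogonal reflections, and this
agreement is also sufficient. For a BWW-type theory with finitely many multiplets
the whole obstruction is the integer $\nu=\sum\eta(-1)^j$. The
$(1,0)\oplus(0,1)$ theory has $\nu=-1$, so its failure of causality cannot be
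removed by any change of fields or interactions. After one spinless pair is added,
the field (\ref{ex}) generates a Poincar\'e covariant theory with $C$, $P$ and
$T$ that is exactly causal for wedges, and in which every boson has the opposite
intrinsic parity to every antiboson.

\end{document}
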